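\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fR}{\mathfrak{R}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inn}{\mathrm{in}}

\begin{document}

\title[Numerical ranges, majorization, and the McDuff property]{Numerical Ranges, Non-Self-Adjoint Majorization, and the McDuff Property}
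\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a self-adjoint operator $C$ in a finite factor, unitary conjugations and doubly stochastic maps produce the same $C$-numerical ranges. We determine what remains of this for arbitrary $C$. In the hyperfinite II$_1$ factor the two ranges agree up to a dilation by $4$, and $4$ is optimal. For $n\times n$ matrices the optimal dilation has order $\log n$, and in $L(\bF_2)$ no dilation suffices. For approximately inner maps on the matrix algebras over a II$_1$ factor with separable predual, the optimal constant is $4$ if the factor is McDuff and is infinite otherwise.
\end{abstract}

\maketitle

\section{Introduction}

The simplest pictures of a unitary orbit are its projections to the plane. Given operators $C$ and $T$ in a finite factor $(\fM,\tau)$, the (closed) \emph{$C$-numerical range} of $T$ is
\[
W_C(T)=\overline{\{\tau(TuCu^*)\mid u\in\fM\text{ a unitary}\}}.
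\]
For matrices, Westwick \cite{W} proved that this set is convex when $C$ is self-adjoint, and Poon \cite{Poon} described it by majorization. Dykema and Skoufranis \cite{DS} extended both results to II$_1$ factors and showed that the range does not depend on the ambient algebra. By the description of majorization through doubly stochastic maps (see \cite{A,H}), their theorem says that, for self-adjoint $C$, the set $W_C(T)$ equals
\[
V_C(T)=\{\tau(T\Phi(C))\mid\Phi\text{ unital, completely positive, and trace-preserving}\}.
\]
This is a form of Birkhoff's theorem: on one self-adjoint operator, a doubly stochastic map can do nothing that averages of unitary conjugations cannot.

The restriction to self-adjoint $C$ in \cite{DS} is due to an example of Westwick in which $W_C(T)$ is not convex. For arbitrary matrices, the main structural result is the theorem of Cheung and Tsing \cite{CT} that $W_C(T)$ is star-shaped about $\tau(C)\tau(T)$ (see \cite{LT} for a recent Lie-theoretic treatment). On the other hand, $V_C(T)$ is compact, convex, and independent of the ambient algebra for every $C$. For matrices it is computed by a semidefinite program, and the order underlying it is the noncommutative majorization studied in \cite{KS}. It is therefore natural to ask how far $W_C(T)$ can be from $V_C(T)$.

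Some information comes from the study of the maps themselves. Birkhoff's theorem fails for doubly stochastic maps on $\M_n(\bC)$ when $n\geq3$ (see \cite{LS,MW}), and Haagerup and Musat \cite{HM} showed that it still fails if the unitaries may be taken from a larger tracial algebra. Watrous \cite{Wa} showed that it is restored by contracting the maps toward the trace by a factor of $n^2-1$. These results do not say whether, on a single operator, the failure is bounded by a constant. The goal of this paper is to answer that question and to find the constant. The answer depends on the factor, and it detects the McDuff property $\fM\cong\fM\bar\otimes\fR$, where $\fR$ is the hyperfinite II$_1$ factor. There are five further sections.

Section \ref{sec:basic} defines the ranges and states the main result, Theorem \ref{thm:main}. It says that, for approximately inner maps on the matrix algebras over $\fM$, the optimal constant is $4$ if $\fM$ is McDuff and is infinite otherwise. It also identifies the factors for which all doubly stochastic maps may be allowed. These are exactly the factors whose numerical ranges are independent of the ambient algebra up to a constant.

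Section \ref{sec:upper} proves the upper bound by using free independence to turn a doubly stochastic map into a single unitary.

Section \ref{sec:encoding} contains the main new tool. We show that the maximization of any quadratic form $a\mapsto\Re\sum_l\tau(y_lax_la^*)$ over a unit ball can be encoded in one $C$-numerical range, simultaneously in all larger tracial algebras. Thus one non-self-adjoint operator is as complicated as an arbitrarily long tuple.

Section \ref{sec:lower} constructs the quadratic forms that give the lower bounds and completes the proof of the main theorem.

Section \ref{sec:examples} treats specific factors. In $\fR$ we obtain $\frac14V_C(T)\subseteq W_C(T)\subseteq V_C(T)$ for all $C$ and $T$ of trace zero. In $\M_n(\bC)$ the optimal constant has order $\log n$, and in $L(\bF_2)$ it is infinite. We also show that the numerical range of one pair of matrices can detect the failure of Connes embedding.

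\section{Definitions and Basic Results}\label{sec:basic}

Throughout, a \emph{tracial von Neumann algebra} is a von Neumann algebra with a faithful, normal, tracial state $\tau$. Inclusions are unital and trace-preserving, $E_\fM$ is the trace-preserving conditional expectation onto $\fM$, and $\|x\|_2=\tau(x^*x)^{1/2}$. We write $\fM^\omega$ for the tracial ultrapower along a free ultrafilter on $\mathbb N$.

\begin{defn}
A completely positive map $\Phi$ on a tracial von Neumann algebra $\fM$ is \emph{doubly substochastic} if $\Phi(1)\leq1$ and $\tau\circ\Phi\leq\tau$, and \emph{doubly stochastic} if equality holds in both. It is \emph{inner} if $\Phi(x)=\sum_{i=1}^ka_ixa_i^*$ for some $a_i\in\fM$. It is \emph{approximately inner} if it is a point-weak$^*$ limit of inner, doubly substochastic maps.
\end{defn}

A map that is inner or doubly substochastic has an adjoint $\Phi^\dagger$ of the same kind, determined by $\tau(y\Phi(x))=\tau(\Phi^\dagger(y)x)$.

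\begin{defn}
For $C,T\in\fM$, let $W_C(T)$ and $V_C(T)$ be as in the introduction, and let
\[
V^\inn_C(T)=\{\tau(T\Phi(C))\mid\Phi\text{ doubly stochastic and approximately inner}\}.
\]
We write $W^\fN_C(T)$ when the unitaries are taken from $\fN\supseteq\fM$. If $\fM$ is a finite factor, let $\kappa(\fM)\in[1,\infty]$ be the infimum of those $K\geq1$ such that
\[
V_C(T)\subseteq K\conv W_C(T)\quad\text{whenever }\tau(C)=\tau(T)=0.
\]
Define $\kappa_\inn(\fM)$ in the same way using $V_C^\inn(T)$.
\end{defn}

\begin{rem}\label{rem:basic}
Both classes of maps are convex and point-weak$^*$ compact. Hence $V^\inn_C(T)$ and $V_C(T)$ are compact and convex, and $W_C(T)\subseteq V_C^\inn(T)\subseteq V_C(T)$. Composing maps with $E_\fM$ shows that $V_C(T)$ is unchanged if $\fM$ is enlarged. Adding scalars to $C$ and $T$ translates all three sets by the same amount, so nothing is lost by taking the traces to be zero. In that case $0\in\conv W_C(T)$ by Dixmier's averaging theorem.

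By the Hahn--Banach Theorem, $\kappa(\fM)\leq K$ if and only if
\[
\Phi(C)\in K\,\overline{\conv}^{\,w^*}\{uCu^*\mid u\in\fM\text{ a unitary}\}
\]
for every $C$ of trace zero and every doubly stochastic $\Phi$. Thus $\kappa(\fM)$ is the best constant in Birkhoff's theorem for a single operator.
\end{rem}

The following is our main result.

\begin{thm}\label{thm:main}
Let $\fM$ be a type II$_1$ factor with separable predual.
\begin{enumerate}[(1)]
\item If $\fM$ is McDuff, then
\[
\tfrac14V^\inn_C(T)\subseteq W_C(T)\subseteq V_C^\inn(T)
\]
for all $C,T\in\fM$ of trace zero, and $\kappa_\inn(\fM)=4$.
\item If $\fM$ is not McDuff, then $\sup_n\kappa_\inn(\M_n(\fM))=\infty$.
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $\sup_n\kappa(\M_n(\fM))<\infty$.
\item $\kappa(\M_n(\fM))=4$ for all $n$.
\item $\fM$ is McDuff and every doubly stochastic map on $\fM$ is approximately inner.
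\item There is a $K<\infty$ such that $W_C^\fN(T)\subseteq K\conv W_C(T)$ for all $n$, all $C,T\in\M_n(\fM)$ of trace zero, and all II$_1$ factors $\fN\supseteq\M_n(\fM)$.
\end{enumerate}
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{sec:lower}. To separate sets of maps, we will use the following functionals.

\begin{defn}
A \emph{form} $Q$ over a tracial von Neumann algebra $\fP$ is given by elements $x_1,\dots,x_h,y_1,\dots,y_h\in\fP$. For a completely positive map $\Phi$ on $\fP$, and for an element $a$ of a tracial von Neumann algebra $\fN\supseteq\fP$, let
\[
Q(\Phi)=\Re\sum_l\tau(y_l\Phi(x_l))\qquad\text{and}\qquad Q(a)=\Re\sum_l\tau(y_lax_la^*).
\]
Finally, let $q_\fN(Q)=\sup\{Q(a)\mid a\in\fN,\ \|a\|\leq1\}\geq0$.
\end{defn}

After doubling the number of terms, we may take all $x_l$ and $y_l$ to be self-adjoint. If $\Phi(x)=\sum_ia_ixa_i^*$, then $Q(\Phi)=\sum_iQ(a_i)$. Every self-adjoint operator $L$ on $L^2(\M_d(\bC))$ is a sum of maps $a\mapsto yax$. It therefore defines a form over $\M_d(\bC)$, whose value at $a\in\M_d(\bC)\otimes\fB$ is $\langle(L\otimes\id)a,a\rangle$.

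The next lemma is a standard normalization argument (compare \cite{AH}).

\begin{lem}\label{lem:separate}
If a doubly stochastic map $\Phi$ on $\fM$ is not approximately inner, then there is a form $Q$ over $\fM$ with $Q(\Phi)=1$ and $q_\fM(Q)=0$.
\end{lem}
\begin{proof}
Suppose there is no such form. The inner maps form a convex cone, so the bipolar theorem gives a net of inner maps $\Phi_\iota$ with $\tau(y\Phi_\iota(x))\to\tau(y\Phi(x))$ for all $x,y\in\fM$. Thus $\Phi_\iota(x)\to\Phi(x)$ and $\Phi_\iota^\dagger(1)\to1$ weakly in $L^1(\fM)$. By passing to convex combinations, we may assume these limits hold in the norm of $L^1(\fM)$.

Write $\Phi_\iota(x)=\sum_ia_ixa_i^*$, $h=\Phi_\iota(1)$, and $k=\Phi_\iota^\dagger(1)$, and let
\[
b_i=\max(1,h)^{-1/2}\,a_i\,\max(1,k)^{-1/2}.
\]
The map $\Psi_\iota(x)=\sum_ib_ixb_i^*$ is doubly substochastic. Since $(\sqrt t-1)^2\leq|t-1|$ for $t\geq0$,
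\[
\Big(\sum_i\|a_i-b_i\|_2^2\Big)^{1/2}\leq\|h-1\|_1^{1/2}+\|k-1\|_1^{1/2}\to0.
\]
By the Cauchy--Schwarz inequality, $\Psi_\iota(x)\to\Phi(x)$ in $L^1(\fM)$. This net is bounded in operator norm, so it converges weak$^*$. Hence $\Phi$ is approximately inner.
\end{proof}

\section{From Doubly Stochastic Maps to Unitaries}\label{sec:upper}

In this section we prove the following inclusions.

\begin{prop}\label{prop:upper}
Let $\fM$ be a type II$_1$ factor with separable predual and let $C,T\in\fM$ have trace zero.
\begin{enumerate}[(i)]
\item If $\fM$ is McDuff, then $\frac14V_C^\inn(T)\subseteq W_C(T)$.
\item Each point of $\frac14V_C(T)$ lies in $W^\fN_C(T)$ for some II$_1$ factor $\fN\supseteq\fM$.
\end{enumerate}
\end{prop}

We will first represent a map by one contraction and then replace that contraction by a unitary. For the second step, we evaluate the classical operator M\"obius transformation at a free Haar unitary.

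\begin{lem}\label{lem:mobius}
Let $\fN\subseteq\widetilde\fN$ be tracial von Neumann algebras, let $y\in\widetilde\fN$ be a Haar unitary that is $*$-free from $\fN$, and let $a\in\fN$ satisfy $\|a\|<1$. Then there is a unitary $u\in\widetilde\fN$ such that, for all $x\in\fN$,
\[
E_\fN(uxu^*)=axa^*+\frac{\tau(x(1-a^*a))}{1-\tau(a^*a)}\,(1-aa^*).
\]
\end{lem}
\begin{proof}
Let $d=(1-a^*a)^{1/2}$, $d'=(1-aa^*)^{1/2}$, $z=(1+a^*y)^{-1}d$, and $u=a+d'yz$. Then
\[
\begin{bmatrix}a&d'\\ d&-a^*\end{bmatrix}\begin{bmatrix}1\\ yz\end{bmatrix}=\begin{bmatrix}u\\ z\end{bmatrix}.
\]
The square matrix is unitary, so $u^*u+z^*z=1+z^*z$. Hence $u$ is a unitary.

Let $m_k=y(a^*y)^k$, so that $u=a+\sum_{k\geq0}(-1)^kd'm_kd$. For $|\zeta|=1$, there is a trace-preserving automorphism of $W^*(\fN,y)$ that fixes $\fN$ and sends $y$ to $\zeta y$. Consequently $E_\fN$ annihilates the terms of $uxu^*$ of non-zero degree in $y$, and
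\[
E_\fN(uxu^*)=axa^*+\sum_{k\geq0}d'E_\fN(m_k\,dxd\,m_k^*)d'.
\]
We claim that $E_\fN(m_kbm_k^*)=\tau(b)\tau(a^*a)^k$ for $b\in\fN$. Writing $a^*$ as a scalar plus an element of trace zero expresses $m_k$ as a linear combination of reduced words that begin and end with positive powers of $y$. By freeness, the claim holds when $\tau(b)=0$. For $b=1$ it follows by induction on $k$, as $m_0m_0^*=1$ and $m_km_k^*=m_{k-1}a^*a\,m_{k-1}^*$. Summing the geometric series completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:upper}}]
Let $\Phi$ be doubly substochastic. Suppose an element $c$ of a tracial extension of $\fM$ satisfies
\begin{equation}\label{eq:c}
\|c\|\leq2\qquad\text{and}\qquad E_\fM(cxc^*)=\Phi(x)\text{ for all }x\in\fM.
\end{equation}
Suppose also that this extension contains a Haar unitary that is $*$-free from $W^*(\fM,c)$. For $0<t<\frac14$, Lemma \ref{lem:mobius} applied to $a=\sqrt t\,c$ gives a unitary $u$ with
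\begin{equation}\label{eq:value}
\tau(TuCu^*)=t\,\tau(T\Phi(C))+\frac{t^2\,\tau(\Phi(C))\,\tau(T\Phi(1))}{1-t\,\tau(\Phi(1))}.
\end{equation}
The last term is point-weak$^*$ continuous in $\Phi$ and vanishes if $\Phi$ is doubly stochastic.

For (i), let $\Phi(x)=\sum_{i=1}^ka_ixa_i^*$ be inner and doubly substochastic. Since $\fM\cong\fM\bar\otimes\fR\bar\otimes\fR\bar\otimes\cdots$, the algebra $\fM'\cap\fM^\omega$ contains a copy of $\fR^\omega$. Free groups are residually finite, so it contains $*$-free Haar unitaries $w_1,\dots,w_k$. As $\fM$ is a factor, these unitaries and $\fM$ generate $\fM\bar\otimes L(\bF_k)$. Let $c=\sum_ia_iw_i$. The inequality of Haagerup and Pisier \cite{HP},
\[
\Big\|\sum_ia_i\otimes w_i\Big\|\leq\Big\|\sum_ia_i^*a_i\Big\|^{1/2}+\Big\|\sum_ia_ia_i^*\Big\|^{1/2},
\]
shows that \eqref{eq:c} holds. By a theorem of Popa \cite{P}, every countably generated von Neumann subalgebra of $\fM^\omega$ is $*$-free from some Haar unitary in $\fM^\omega$. Hence \eqref{eq:value} holds with $u\in\fM^\omega$. Since $u$ lifts to a sequence of unitaries in $\fM$, the number \eqref{eq:value} lies in $W_C(T)$. Now let $\Phi$ converge to any approximately inner, doubly stochastic map and let $t\to\frac14$.

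For (ii), let $\Phi$ be doubly stochastic. Shlyakhtenko's construction \cite{S} produces an $\fM$-valued circular element $c$ with covariances $E_\fM(cxc^*)=\Phi(x)$ and $E_\fM(c^*xc)=\Phi^\dagger(x)$. Because these two maps are adjoint to each other, $\tau\circ E_\fM$ is a faithful trace on $W^*(\fM,c)$. The element $c$ is the sum of a creation operator and an annihilation operator, each of norm one, so \eqref{eq:c} holds. Take $\fN$ to be any II$_1$ factor containing $W^*(\fM,c)*L(\mathbb Z)$ and let $t\to\frac14$ in \eqref{eq:value}.
\end{proof}

\section{A Method for Encoding Forms in Numerical Ranges}\label{sec:encoding}

The function $u\mapsto\Re\tau(TuCu^*)$ is a form with only two self-adjoint terms. In this section we show that two terms suffice to simulate any number of terms.

\begin{thm}\label{thm:encoding}
Let $Q$ be a form over $\fP$ given by self-adjoint $x_1,\dots,x_h,y_1,\dots,y_h$ with $\|x_l\|\|y_l\|\leq\beta$, and let $\epsilon>0$. There is an exponent $e(h)$, depending only on $h$, such that for every $n\geq(2+\beta/\epsilon)^{e(h)}$ there are $C,T\in\M_n(\fP)$ of trace zero with the following properties.
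\begin{enumerate}[(i)]
\item For every tracial von Neumann algebra $\fN\supseteq\fP$,
\[
\Big|\max\Re W_C^{\M_n(\fN)}(T)-q_\fN(Q)\Big|\leq\epsilon.
\]
\item For every doubly substochastic $\Phi$ on $\fP$, there is a doubly stochastic $\Psi$ on $\M_n(\fP)$ with $\Re\tau(T\Psi(C))\geq Q(\Phi)-\epsilon$. If $\Phi$ is inner, so is $\Psi$.
\end{enumerate}
\end{thm}

The proof places the terms of $Q$ along the diagonal of a matrix, in a basis that is far from orthogonal. A penalty forces the variable to be nearly diagonal in that basis. The bound on its norm then forces its diagonal entries to be nearly equal. The following lemma shows that two real coordinates are enough to impose the penalty.

\begin{lem}\label{lem:weights}
Let $m\geq1$ and $\rho\geq2m$. There are complex numbers $t_0,\dots,t_m$ and $c_0,\dots,c_m$, of modulus at most $2\rho^{m+2}$, such that $w_{ij}=\Re(t_ic_j)$ satisfies
\[
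w_{00}=4m,\qquad w_{ll}=-1\ \text{ for }l\geq1,\qquad w_{ij}\leq-\rho/2\ \text{ for }i\neq j.
\]
\end{lem}
\begin{proof}
For $1\leq l\leq m$, let
\[
t_l=\rho^l+\mathrm i\rho^{-l},\quad c_l=\tfrac12(-\rho^{-l}+\mathrm i\rho^l),\quad t_0=\rho^{m+2}-4m\,\mathrm i\rho^{-m-2},\quad c_0=\mathrm i\rho^{m+2}.
\]
Then $w_{ij}=-\frac12(\rho^{i-j}+\rho^{j-i})$ for $i,j\geq1$. Moreover $w_{00}=4m$, $w_{l0}=-\rho^{m+2-l}$, and
\[
w_{0l}=-\tfrac12\rho^{m+2-l}+2m\rho^{l-m-2}\leq-\tfrac12\rho^2+\rho^{-1}\leq-\rho/2.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:encoding}}]
By rescaling, we may assume $\beta=2$, $\epsilon\leq1$, and that each term of $Q$ is $2y\otimes x$ with $x$ and $y$ self-adjoint contractions. Notice
\[
2\,y\otimes x=8\,(1\otimes1)-(2+y)\otimes(2-x)-(2-y)\otimes(2+x).
\]
Hence, with $m=2h$ and after renaming the coefficients,
\[
Q(a)=4m\,\tau(y_0ax_0a^*)-\sum_{l=1}^m\tau(y_lax_la^*),
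\]
where $x_0=y_0=1$ and $1\leq x_l,y_l\leq3$. The same formula holds for $Q(\Phi)$. Let
\[
r=m+1,\qquad R=78m(2m+1)/\epsilon,\qquad\rho=8mR^6,
\]
and let $t_i$, $c_j$, and $w_{ij}$ be as in Lemma \ref{lem:weights}. Index $r\times r$ matrices by $0,\dots,m$. Let $\zeta=e^{2\pi\mathrm i/r}$, let $F=r^{-1/2}[\zeta^{ij}]$ be the Fourier matrix, and let
\[
S=\diag(R,1,\dots,1)\,F.
\]
Thus $\|S\|=R$ and $\|S^{-1}\|=1$. Define elements of $\M_r(\fP)$ by
\[
T_0=(S^{-1})^*\diag(t_iy_i)\,S^{-1}\qquad\text{and}\qquad C_0=S\diag(c_jx_j)\,S^*.
\]
On $\M_r(\fN)$, write $\tr(b)=\sum_i\tau(b_{ii})$ and $\|b\|_{\tr}=\tr(b^*b)^{1/2}$. For $b\in\M_r(\fN)$ and $\tilde b=S^{-1}bS$, we have
\begin{equation}\label{eq:f}
f(b):=\Re\tr(T_0bC_0b^*)=\sum_{i,j}w_{ij}\,\tau(y_i\tilde b_{ij}x_j\tilde b_{ij}^*).
\end{equation}
Since $S$ has scalar entries,
\begin{equation}\label{eq:exact}
f(I_r\otimes a)=Q(a)\qquad\text{and}\qquad\Re\tr\big(T_0(\id\otimes\Phi)(C_0)\big)=Q(\Phi).
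\end{equation}

We claim that
\begin{equation}\label{eq:claim}
f(b)\leq q_\fN(Q)+\epsilon/2\quad\text{whenever }\|b\|\leq1.
\end{equation}
We may assume $f(b)\geq0$. Write $\tilde b=D+O$, where $D=\diag(d_0,\dots,d_m)$ and $O$ has zero diagonal. The only positive coefficient in \eqref{eq:f} is $w_{00}$. Since $\|\tilde b\|\leq R$ and $x_j,y_i\geq1$, we obtain $\frac\rho2\|O\|_{\tr}^2\leq4mR^2$; that is, $\|O\|_{\tr}\leq R^{-2}$. Therefore
\[
\|SDS^{-1}-b\|_{\tr}=\|SOS^{-1}\|_{\tr}\leq1/R.
\]
The top row of $SDS^{-1}$ is $(\hat d_0,R\hat d_1,\dots,R\hat d_m)$, where $\hat d_j=\frac1r\sum_l\zeta^{-jl}d_l$. Let $a=b_{00}$, which is a contraction. Then $\|\hat d_0-a\|_2\leq1/R$, and $\|\hat d_j\|_2\leq2/R$ for $j\geq1$. By Fourier inversion, $\|d_l-a\|_2\leq\eta$ for every $l$, where $\eta=(2m+1)/R\leq1$. Discarding the terms with $i\neq j$ in \eqref{eq:f} gives
\[
f(b)\leq\sum_lw_{ll}\,\tau(y_ld_lx_ld_l^*)\leq Q(a)+(4m+9m)\cdot3\eta=Q(a)+\epsilon/2.
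\]
This proves \eqref{eq:claim}.

It remains to make the traces zero. Suppose $n\geq2r$ and $n\geq2|\tr(T_0)\tr(C_0)|/\epsilon$. For fixed $m$, these lower bounds are at most a polynomial in $1/\epsilon$, which provides $e(h)$. In $\M_n(\fP)$, let
\[
T=n(T_0\oplus0)-\tr(T_0)1\qquad\text{and}\qquad C=(C_0\oplus0)-\tfrac1n\tr(C_0)1.
\]
Partition $n\times n$ matrices into blocks of sizes $r$, $r$, and $n-2r$. For every doubly stochastic $\Psi$ on $\M_n(\fN)$,
\begin{equation}\label{eq:corner}
\big|\tau(T\Psi(C))-\tr\big(T_0\,\Psi(C_0\oplus0)_{11}\big)\big|=\tfrac1n|\tr(T_0)\tr(C_0)|\leq\epsilon/2.
\end{equation}
The $(1,1)$ blocks of the unitaries in $\M_n(\fN)$ are exactly the contractions in $\M_r(\fN)$. Thus (i) follows from \eqref{eq:exact}, \eqref{eq:claim}, and \eqref{eq:corner}.

For (ii), let $\Phi_r=\id\otimes\Phi$, $g=(1-\Phi_r(1))^{1/2}$, and $g'=(1-\Phi_r^\dagger(1))^{1/2}$. The map
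\[
\Psi(X)=\big(\Phi_r(X_{11})+gX_{22}g\big)\oplus\big(g'X_{11}g'+\Phi_r^\dagger(X_{22})\big)\oplus X_{33}
\]
is doubly stochastic, and it is inner if $\Phi$ is. Now apply \eqref{eq:exact} and \eqref{eq:corner}.
\end{proof}

Taking $\fN=\fP$ gives the following.

\begin{cor}\label{cor:ratio}
Let $\fP$ be a finite factor, let $\Phi$ be a doubly substochastic map on $\fP$, and let $Q$, $\epsilon$, and $n$ be as in Theorem \ref{thm:encoding}. Then
\[
\kappa(\M_n(\fP))\geq\frac{Q(\Phi)-\epsilon}{q_\fP(Q)+\epsilon}.
\]
If $\Phi$ is inner, the same bound holds for $\kappa_\inn(\M_n(\fP))$.
\end{cor}

\section{Lower Bounds}\label{sec:lower}

In this section we construct two families of forms. The first shows that no ambient algebra can improve the constant $4$. It relies on the following estimate, whose proof uses the resolvent equation behind Lehner's norm formula \cite{L}.

\begin{lem}\label{lem:semicircular}
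Let $s_1,\dots,s_k$ be free $(0,1)$-semicircular operators and let $z_1,\dots,z_k$ lie in a tracial von Neumann algebra $\fB$. Then
\[
\Big\|\sum_is_i\otimes z_i\Big\|\geq2\Big(\sum_i\|z_i\|_2^2\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
Replacing $z_i$ by $\left[\begin{smallmatrix}0&z_i\\ z_i^*&0\end{smallmatrix}\right]$ changes neither side, so we may assume $z_i=z_i^*$. Let $x=\sum_is_i\otimes z_i$ and let $\lambda>\|x\|$. The operator $g=(\tau\otimes\id)((\lambda-x)^{-1})$ is positive and invertible. Since $x$ is $\fB$-valued semicircular, $g$ satisfies (see \cite{L,HT})
\[
\lambda=g^{-1}+\sum_iz_igz_i.
\]
Let $v_i=g^{-1/2}z_ig^{1/2}$. Then $\tau(g^{-1}z_igz_i)=\|v_i\|_2^2\geq\tau(v_i^2)=\|z_i\|_2^2$. Multiplying the equation by $g^{-1}$ and taking the trace therefore gives
\[
\lambda\,\tau(g^{-1})\geq\tau(g^{-1})^2+\sum_i\|z_i\|_2^2\geq2\tau(g^{-1})\Big(\sum_i\|z_i\|_2^2\Big)^{1/2}.\qedhere
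\]
\end{proof}

\begin{prop}\label{prop:four}
For every $\delta>0$ there are an integer $d$, a form $Q$ over $\M_d(\bC)$, and an inner, doubly substochastic $\Phi$ on $\M_d(\bC)$ such that $Q(\Phi)\geq1-\delta$ and $q_{\M_d(\fB)}(Q)\leq\frac14+\delta$ for every tracial von Neumann algebra $\fB$.
\end{prop}
\begin{proof}
Choose $k$ with $k/(\sqrt k+2)^2>1-\delta$, and let $s_1,\dots,s_k$ be as above. Writing each $s_i$ as a creation operator plus its adjoint shows that $\|\sum_is_i^2\|\leq(\sqrt k+1)^2$. By the theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}, there are self-adjoint $s_{i,d}\in\M_d(\bC)$ such that the trace and the norm of every polynomial in $(s_{i,d})_i$ converge, as $d\to\infty$, to those of the same polynomial in $(s_i)_i$. Hence
\[
\Phi_d(x)=(\sqrt k+2)^{-2}\sum_is_{i,d}\,x\,s_{i,d}
\]
is doubly substochastic for large $d$. Let $\Pi_d$ be the orthogonal projection of $L^2(\M_d(\bC))$ onto the span of the $s_{i,d}$, and use the same symbol for $\Pi_d\otimes\id$. Define
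\[
Q_d(a)=\|\Pi_da\|_2^2-d\,\|a-\Pi_da\|_2^2.
\]
Then $Q_d(\Phi_d)\to k/(\sqrt k+2)^2>1-\delta$.

Suppose that, for infinitely many $d$, there are a tracial $\fB_d$ and a contraction $a_d\in\M_d(\fB_d)$ with $Q_d(a_d)>\frac14+\delta$. Then $\|a_d-\Pi_da_d\|_2^2\leq1/d$. Write $\Pi_da_d=\sum_is_{i,d}\otimes z_{i,d}$. The $z_{i,d}$ are obtained by applying the inverse Gram matrix of the $s_{i,d}$ to the elements $(\tau\otimes\id)((s_{j,d}\otimes1)a_d)$. The Gram matrices tend to the identity, so the $z_{i,d}$ are uniformly bounded for large $d$.

In the tracial ultraproduct of these algebras $\M_d(\fB_d)$, the ultraproducts of the $\M_d(\bC)$ and of the $\fB_d$ commute, and the trace is multiplicative across them. Hence they generate their tensor product. The sequence $(a_d)_d$ thus defines a contraction $\sum_is_i\otimes z_i$ with $\sum_i\|z_i\|_2^2\geq\frac14+\delta$. This contradicts Lemma \ref{lem:semicircular}.
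\end{proof}

The second family shows that scalar coefficients allow no constant at all. It is a version of the logarithmic gap in commutative quadratic optimization (see \cite{NRT,AMMN}), written with a bounded number of terms.

\begin{prop}\label{prop:abelian}
For every $k\geq1$ there are an $N\leq100^k$, a form $Q_k$ over $\M_N(\bC)$, and an inner, doubly stochastic $\Phi_k$ on $\M_N(\bC)$ such that
\[
Q_k(\Phi_k)=1\qquad\text{and}\qquad q_{\M_N(\bC)}(Q_k)\leq36/k.
\]
The form $Q_k$ has four self-adjoint terms, with $\beta=2N^4$. Moreover, $Q_k(a)\leq N\|a\|_2^2$ for all $a\in\M_N(\fB)$ and all tracial $\fB$.
\end{prop}
\begin{proof}
The unit sphere of $\bC^k$ has a $\frac12$-net with at most $25^k$ points. Let $X$ be the cyclic shift on $\bC^k$ and let $Z$ be the diagonal matrix of $k$-th roots of unity. List the images of the net under the $k^2$ unitaries $X^pZ^q$, with multiplicity, as $v_1,\dots,v_N$. Then $N\leq100^k$ and $\frac1N\sum_jv_jv_j^*=\frac1kI_k$. Let
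\[
\mathcal F=\{(\langle z,v_j\rangle)_{j=1}^N\mid z\in\bC^k\}\subseteq\bC^N.
\]
Write $|\cdot|$ for the Euclidean norm. The net property gives $|z|\leq2\max_j|\langle z,v_j\rangle|$, so
\begin{equation}\label{eq:net}
\tfrac1N|\xi|^2\leq\tfrac4k\|\xi\|_\infty^2\quad\text{for all }\xi\in\mathcal F.
\end{equation}

Let $P$ be the orthogonal projection onto $\mathcal F$, let $\mathbf 1=(1,\dots,1)^t$, and let $\Delta=\diag(1,\dots,N)$. Define
\[
Q_k(a)=\tau\big((P-NP^\perp)\,a\,\mathbf 1\mathbf 1^*a^*\big)-N^2\|\Delta a-a\Delta\|_2^2.
\]
Expanding the commutator shows that $Q_k$ has four terms of the stated size. The bound $Q_k(a)\leq N\|a\|_2^2$ follows from $P-NP^\perp\leq1$ and $0\leq\mathbf 1\mathbf 1^*\leq N$. For $a\in\M_N(\bC)$ and $\xi=a\mathbf 1$,
\[
Q_k(a)=\tfrac1N|P\xi|^2-|P^\perp\xi|^2-N\sum_{i,j}(i-j)^2|a_{ij}|^2.
\]

Let $a_i=\diag(\langle e_i,v_j\rangle)_{j=1}^N$, where $e_1,\dots,e_k$ is the standard basis of $\bC^k$. The $v_j$ are unit vectors, so $\Phi_k(x)=\sum_ia_ixa_i^*$ is doubly stochastic. Since $Q_k(a_i)=1/k$ for each $i$, we have $Q_k(\Phi_k)=1$.

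Finally, let $a\in\M_N(\bC)$ be a contraction with $Q_k(a)\geq0$. As $|\xi|^2\leq N$, we obtain $|P^\perp\xi|\leq1$ and $\sum_{i\neq j}|a_{ij}|^2\leq1/N$. The second bound and the Cauchy--Schwarz inequality give $\|\xi\|_\infty\leq2$. Hence $\|P\xi\|_\infty\leq3$, and \eqref{eq:net} gives $Q_k(a)\leq36/k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
(1) The inclusions follow from Proposition \ref{prop:upper} and Remark \ref{rem:basic}, so $\kappa_\inn(\fM)\leq4$. Take $d$, $Q$, and $\Phi$ from Proposition \ref{prop:four}, and apply Corollary \ref{cor:ratio} to $\fP=\M_d(\fM)$, the map $\Phi\otimes\id$, and $\epsilon=\delta$. Since $\fM$ is McDuff, $\M_n(\fP)\cong\fM$. Therefore $\kappa_\inn(\fM)\geq(1-2\delta)/(\frac14+2\delta)$ for every $\delta>0$.

(2) By McDuff's theorem \cite{M}, $\fM'\cap\fM^\omega$ is abelian. Fix $k$, and let $(g_l)_{l\geq1}$ be $\|\cdot\|_2$-dense in the unit ball of $\fM$. Over $\fP=\M_N(\fM)$, consider the forms
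\[
Q_{k,j}(a)=Q_k(a)-j\sum_{l\leq j}\|[1\otimes g_l,a]\|_2^2.
\]
The operators implementing $\Phi_k\otimes\id$ commute with $1\otimes\fM$, so $Q_{k,j}(\Phi_k\otimes\id)=1$.

We claim that $q_\fP(Q_{k,j})\leq37/k$ for some $j$. Otherwise, choose contractions $a_j$ with $Q_{k,j}(a_j)>37/k$. Then $\|[1\otimes g_l,a_j]\|_2^2\leq N/j$ for $l\leq j$. Hence $(a_j)_j$ defines a contraction $a\in\M_N(\fM'\cap\fM^\omega)$ with $Q_k(a)\geq37/k$. As $\fM'\cap\fM^\omega$ is abelian, $a$ is a function on a probability space with values in the unit ball of $\M_N(\bC)$, and $Q_k(a)$ is the integral of the values of $Q_k$. Thus $Q_k(a)\leq36/k$, a contradiction.

Corollary \ref{cor:ratio} with $\epsilon=1/k$ now gives $\kappa_\inn(\M_{nN}(\fM))\geq(k-1)/38$ for large $n$. As $k$ is arbitrary, (2) follows.

(3) Suppose (a) holds. Since $\kappa_\inn\leq\kappa$, part (2) shows that $\fM$ is McDuff. If some doubly stochastic map were not approximately inner, then Lemma \ref{lem:separate} and Corollary \ref{cor:ratio} would give $\sup_n\kappa(\M_n(\fM))\geq(1-\epsilon)/\epsilon$ for every $\epsilon>0$. Hence (c) holds.

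If (c) holds, then $\M_n(\fM)\cong\fM$ and $\kappa(\fM)=\kappa_\inn(\fM)=4$, which is (b). Clearly (b) implies (a). Finally, (a) implies (d) because $W_C^\fN(T)\subseteq V_C(T)$, and (d) implies (a), with constant $4K$, by part (ii) of Proposition \ref{prop:upper}.
\end{proof}

\section{Further Examples}\label{sec:examples}

We begin with factors that satisfy the equivalent conditions of Theorem \ref{thm:main}.

\begin{cor}\label{cor:R}
If $C,T\in\fR$ have trace zero, then $\frac14V_C(T)\subseteq W_C(T)\subseteq V_C(T)$. The number $\frac14$ cannot be increased, even if $W_C(T)$ is replaced by its convex hull.
\end{cor}
\begin{proof}
Let $E_j$ be the expectations onto an increasing sequence of matrix algebras that generates $\fR$, and let $\Phi$ be doubly stochastic. The restriction of $E_j\circ\Phi$ to the $j$-th matrix algebra has the form $x\mapsto\sum_ia_ixa_i^*$ with $\sum_ia_ia_i^*=\sum_ia_i^*a_i=1$. This formula defines an inner, doubly stochastic map on $\fR$. These maps are $\|\cdot\|_2$-contractive and converge to $\Phi$ on a $\|\cdot\|_2$-dense subalgebra. Thus $\Phi$ is approximately inner and Theorem \ref{thm:main} applies.
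\end{proof}

\begin{exam}
Every II$_1$ factor with separable predual embeds in an existentially closed one with separable predual, and existentially closed factors are McDuff (see \cite{FGHS}). If $\fM$ is such a factor, then every separable tracial extension of $\fM$ embeds in $\fM^\omega$ over $\fM$. Hence condition (d) of Theorem \ref{thm:main} holds with $K=1$, and Corollary \ref{cor:R} holds with $\fM$ in place of $\fR$.
\end{exam}

Although $\fR$ is a limit of matrix algebras, no constant works for all matrices.

\begin{thm}\label{thm:matrices}
There are absolute constants $A_1,A_2>0$ such that
\[
A_1\log n\leq\kappa(\M_n(\bC))\leq A_2\log n\quad\text{for all }n\geq2.
\]
\end{thm}
\begin{proof}
Apply Corollary \ref{cor:ratio} to $Q_k$ and $\Phi_k$ with $\epsilon=1/k$. This gives $\kappa(\M_n(\bC))\geq(k-1)/37$ for the multiples $n$ of $N$ with $n\geq N(2+2kN^4)^{e(4)}$. The last step in the proof of Theorem \ref{thm:encoding} only adds a zero block to $T_0$ and $C_0$, and here that block may have any large enough size. So $n$ need not be a multiple of $N$. Since $N\leq100^k$, the lower bound follows.

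For the upper bound, let $C$ and $T$ have trace zero, let $Q(a)=\Re\tau(TaCa^*)$, and let $w=\max\Re W_C(T)\geq0$. We first show that $Q(a)\leq64w\|a\|^2$ for all $a$. Let $\|a\|\leq1$ and $r=\lfloor n/2\rfloor$. For a projection $p$ of rank $r$, let
\[
\alpha_p(C)=\frac{\tr(Cp)}{n-r}\qquad\text{and}\qquad C_p=pCp+\alpha_p(C)\,p.
\]
Averaging $C$ over the unitaries that fix the range of $p$ pointwise produces $C_p-\alpha_p(C)1$. If $q$ is another projection of rank $r$, then, as $2r\leq n$, there is a unitary $u$ with $qup=qap$. Therefore
\begin{align*}
w&\geq\Re\tau\big((T_q-\alpha_q(T)1)\,u\,(C_p-\alpha_p(C)1)\,u^*\big)\\
&=\Re\big(\tau(T_qaC_pa^*)-\alpha_q(T)\alpha_p(C)\big).
\end{align*}
Take $p$ and $q$ to be independent and uniformly distributed, so that $\bE\,\alpha_p(C)=0$. The linear map $X\mapsto\bE X_p$ on $\M_n(\bC)$ commutes with unitary conjugations, has trace $r^2+\frac r{n-r}$, and multiplies scalars by $\frac r{n-r}$. By Schur's lemma, it multiplies matrices of trace zero by $r^2/(n^2-1)\geq\frac18$. Taking expectations gives $Q(a)\leq64w$.

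Now let $\Phi(x)=\sum_ia_ixa_i^*$ be doubly stochastic, and let $G=\sum_i\gamma_ia_i$ with independent standard Gaussians $\gamma_i$. As $\sum_ia_ia_i^*=\sum_ia_i^*a_i=1$, the matrix Khintchine inequality (see \cite[Chapter 4]{Tr}) gives $\bE\|G\|^2\leq A\log n$ for an absolute constant $A$. Hence $Q(\Phi)=\bE\,Q(G)\leq64Aw\log n$. Applying this to $e^{\mathrm i\theta}T$ for all $\theta$ completes the proof.
\end{proof}

\begin{exam}\label{exam:free}
We show that $\kappa_\inn(L(\bF_2))=\infty$. Let $g_1,g_2$ be two of the free generators of $\bF_r$. The conjugation action of $\langle g_1,g_2\rangle$ on $\bF_r\setminus\{e\}$ has cyclic stabilizers, so the associated representation is weakly contained in the regular representation. By Kesten's bound \cite{Ke}, for either choice of sign,
\begin{equation}\label{eq:gap}
\sum_{i=1}^2\|g_ia\pm ag_i\|_2^2\geq(4-2\sqrt3)\|a\|_2^2\geq\tfrac12\|a\|_2^2
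\end{equation}
whenever $\fB$ is tracial, $a\in\fB\bar\otimes L(\bF_r)$, and $E_\fB(a)=0$.

Take $\fB=\M_N(\bC)$ and $Q(a)=Q_k(a)-2N\sum_{i=1}^2\|[g_i,a]\|_2^2$. Write a contraction $a$ as $a_0+a_1$ with $a_0=E_\fB(a)$. Then $Q_k(a)=Q_k(a_0)+Q_k(a_1)$, so Proposition \ref{prop:abelian} and \eqref{eq:gap} give $Q(a)\leq Q_k(a_0)\leq36/k$. Also $Q(\Phi_k\otimes\id)=1$. By Corollary \ref{cor:ratio},
\[
\kappa_\inn\big(\M_{nN}(L(\bF_r))\big)\geq(k-1)/37
\]
for some $n$ that depends on $k$ but not on $r$. For $r=1+n^2N^2$, this factor is isomorphic to $L(\bF_2)$ by Voiculescu's compression formula \cite{V}.
\end{exam}

\begin{exam}
The two constants can differ. Let $\fM=\fR\bar\otimes L(\bF_2)$, so $\kappa_\inn(\fM)=4$. The form
\[
Q(a)=\tfrac12\|a\|_2^2-\sum_{i=1}^2\|g_ia+ag_i\|_2^2=-\tfrac72\tau(aa^*)-2\sum_{i=1}^2\Re\tau(g_i^*ag_ia^*)
\]
splits over $\fR$ and its orthogonal complement, and is non-positive on $\fM$ by \eqref{eq:gap}. The automorphism $\alpha$ that fixes $\fR$ and sends $g_i$ to $-g_i$ has $Q(\alpha)=\frac12$. Hence $\alpha$ is not approximately inner, and $\kappa(\fM)=\infty$ by Theorem \ref{thm:main}.
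\end{exam}

By Corollary \ref{cor:R}, enlarging $\fR$ enlarges its $C$-numerical ranges by a factor of at most $4$. Our last result shows that they can in fact grow. For tuples of matrices, a result of this kind appears in \cite{GJNS}.

\begin{cor}
There are matrices $C,T\in\M_n(\bC)$ and a II$_1$ factor $\fN$ such that
\[
\max\Re W_C^{\M_n(\fN)}(T)>\max\Re W_C^{\M_n(\fR)}(T).
\]
\end{cor}
\begin{proof}
Let $\mathcal G_k$ be the closure of the set of matrices $[\tau(u_i^*u_j)]$, where $u_1,\dots,u_k$ are unitaries in $\fR$. This set is convex. By a theorem of Kirchberg (see \cite{DJ}), Connes' embedding problem has a positive answer if and only if $\mathcal G_k$ contains the corresponding matrices from every II$_1$ factor, for every $k$. The answer is negative by \cite{JNVWY}. Hence there is a Hermitian matrix $[\gamma_{ij}]$ such that $\sum_{i,j}\gamma_{ij}\tau(u_i^*u_j)$ has a larger supremum over the unitaries of some II$_1$ factor $\fN$ than over those of $\fR$.

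By adding a multiple of the identity, we may assume $[\gamma_{ij}]\geq0$. Then $Q(a)=\sum_{i,j}\gamma_{ij}\tau(a_{ii}^*a_{jj})$ is a form over $\M_k(\bC)$ that is a convex function of the diagonal entries of $a$. By the Russo--Dye Theorem, its supremum over contractions equals its supremum over diagonal unitaries. Thus $q_{\M_k(\fN)}(Q)>q_{\M_k(\fR)}(Q)$, and part (i) of Theorem \ref{thm:encoding} applies.
\end{proof}

\begin{rem}
Part (2) of Theorem \ref{thm:main} uses matrix algebras over $\fM$. Example \ref{exam:free} shows that they are unnecessary for $L(\bF_2)$. We do not know whether $\kappa_\inn(\fM)=\infty$ for every II$_1$ factor $\fM$ with separable predual that is not McDuff.
\end{rem}

\end{document}
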